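\documentclass[11pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathptmx}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{summary}{Summary}

\newcommand{\tmu}{\operatorname{tree-}\!\mu}
\newcommand{\mmu}{\operatorname{mod-}\!\mu}
\newcommand{\tp}{\operatorname{top}}

\title{From Tree-Decompositions to Bouquet Covers:\\
Induced Matching Treewidth, Prime Modules and Polynomial $\chi$-Bounds}
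\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A graph has induced matching treewidth at most $\mu$ if it has a
tree-decomposition in which no bag meets every edge of an induced matching of
size $\mu+1$. Abrishami et al.\ proved that the chromatic number of such a
graph is bounded in terms of $\mu$ and the clique number $\omega$. It has
remained open whether the bound can be chosen polynomial in $\omega$. In this
contribution, we show that it can: $(\omega+1)^{2\mu(\mu+2)}$ colors always
suffice.

The proof resembles the way in which Hellmuth and Scholz resolve prime modules,
namely by a gadget of overlapping trees, each of which describes a simpler
graph. We cover a tree-decomposition by such gadgets, called \emph{bouquets},
so that every bag interacts with only polynomially many of them. It follows
that the vertices can be partitioned into polynomially many sets of smaller
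induced matching treewidth. A polynomial bound persists if only the quotients
of the prime modules have bounded induced matching treewidth. The degree of the
polynomial must grow at least linearly with $\mu$.
\end{abstract}

\section{Introduction}

Cographs and chordal graphs are two classical families whose members are
described by trees. A cograph is encoded by its cotree \cite{CLS}, and a chordal
graph by a tree-decomposition whose bags are cliques. In both cases the tree
yields a coloring with $\omega(G)$ colors, the size of a largest clique. For
more general tree-like graphs, one asks for a \emph{$\chi$-bounding function},
that is, a function $f$ with $\chi(G)\le f(\omega(G))$ for all graphs of the
class \cite{Gy}, and preferably for a polynomial one. The latter is a strictly
stronger property \cite{BDW}. It has been established, for instance, for bounded
clique-width \cite{BP}, for bounded twin-width \cite{BT} and for $P_5$-free
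graphs \cite{Ng}.

\emph{Induced matching treewidth} was introduced by Yolov \cite{Yo} and studied
further by Lima et al.\ \cite{LMM}. It allows bags of arbitrary size and
restricts only the induced matchings that a bag can meet. The parameter is
bounded on graphs of bounded treewidth, on chordal graphs and, more generally,
on graphs of bounded tree-independence number \cite{DMS}. It is also bounded on
graphs without large induced matchings. Since all split graphs have induced
matching treewidth at most one, the results on clique-width and twin-width do
not apply.

Polynomial bounds are known in two special cases. Wagon \cite{Wa} showed that
graphs without an induced matching of size $\mu+1$ can be colored with
$O(\omega^{2\mu})$ colors; here a single bag suffices. Moreover, if a fixed
complete bipartite graph is excluded as an induced subgraph, then the
tree-independence number is bounded \cite{ABC,AMR}, and a polynomial bound
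follows from Ramsey's theorem. In general, Wagon's theorem controls each bag,
but this is not enough: there are triangle-free graphs of arbitrarily large
chromatic number with a tree-decomposition whose bags are all bipartite
\cite{Se}. Lima et al.\ \cite{LMM} conjectured that bounded induced matching
treewidth nevertheless implies $\chi$-boundedness, and Abrishami et al.\
\cite{ABC} proved this conjecture. Their bound is not polynomial in $\omega$.
Whether a polynomial bound exists was left open and, to the best of our
knowledge, has not been decided since.

In this contribution, we answer this question in the affirmative. Our construction
has a parallel in the work of Hellmuth and Scholz \cite{HS} on level-1 networks. Where a
single cotree fails to describe a graph, they use two trees that overlap in a
distinguished vertex, and they insert such gadgets into the modular
decomposition tree so that different gadgets do not interfere. We work
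with tree-decompositions. Our gadgets consist of several trees through
a common node, and each tree has its own distinguished vertex. The main
structural result states that a tree-decomposition can be covered by small
gadgets that interfere only to a bounded extent. Combined with an argument of
Wagon, this gives the polynomial bound. We then return to modular decomposition
and extend the result to graphs whose prime quotients have bounded induced
matching treewidth.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main}
describes the concepts and results in more detail.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf Graphs}
All graphs are finite, simple and undirected. In particular, no vertex is
adjacent to itself. The subgraph of $G$ induced by $X\subseteq V(G)$ is denoted
by $G[X]$. A \emph{$q$-clique} is a set of $q$ pairwise adjacent vertices. An
\emph{induced matching} is a set of pairwise disjoint edges such that no edge of
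$G$ joins two of them. It \emph{touches} $X$ if each of its edges has an end in
$X$. We use the following form of Ramsey's theorem.

\begin{theorem}[\cite{ES}]\label{thm:ES}
A graph with no independent set of size $\mu+1$ and no clique of size $\omega+1$
has fewer than $\binom{\omega+\mu}{\mu}$ vertices.
\end{theorem}

\paragraph{\bf Trees and Tree-Decompositions}
In a rooted tree, $s\preceq t$ means that $t$ lies on the path from $s$ to the
root. If, in addition, $s\ne t$, we write $s\prec t$ and say that $t$ is
\emph{higher} than $s$. We identify subtrees with their node sets. Subtrees have
the \emph{Helly property}: if they intersect pairwise, then they have a common
node.

A \emph{tree-decomposition} $(T,B)$ of $G$ assigns a \emph{bag}
$B(t)\subseteq V(G)$ to each node $t$ of a tree $T$ such that
$T_v\coloneqq\{t\mid v\in B(t)\}$ is a non-empty subtree for every vertex $v$,
and $T_u\cap T_v\neq\emptyset$ for every edge $uv$. By the Helly property, every
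clique is contained in a bag. The \emph{$\mu$-width} of $(T,B)$ is the largest
size of an induced matching of $G$ that touches some bag. The \emph{induced
matching treewidth} $\tmu(G)$ is the least $\mu$-width of a tree-decomposition
of $G$. Restricting bags, and connecting the trees of several decompositions by
new edges, shows

\begin{observation}\label{obs:basic}
Induced matching treewidth does not increase when passing to an induced
subgraph. For a disjoint union, it is the maximum over the summands. Moreover,
$\tmu(G)=0$ if and only if $G$ has no edges.
\end{observation}

\paragraph{\bf Modular Decomposition}
A \emph{module} of $G$ is a non-empty vertex set whose members have the same
neighbors outside the set. It is \emph{strong} if it is disjoint from or
comparable with every other module. The strong modules form the \emph{modular
decomposition tree} \cite{Ga}. The \emph{quotient} of a strong module $M$ with
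$|M|>1$ is the graph induced by one vertex from each child of $M$. If it is
neither complete nor edgeless, then $M$ is \emph{prime}. Cographs are the graphs
without prime modules.

\section{Main Ideas and Results}\label{sec:main}

We first recall the construction in \cite{HS}. A \emph{pseudo-cograph} $G$ is
covered by two induced cographs $G_1$ and $G_2$ that share a single vertex $v$,
such that $G-v$ is the join or the disjoint union of $G_1-v$ and $G_2-v$. The
two cotrees are placed below a common root and glued at $v$. Gadgets of this
kind replace the prime vertices of the modular decomposition tree. Three
features have parallels here: a gadget consists of few overlapping trees, each tree
describes a simpler graph, and gadgets interfere only to a bounded extent, as
expressed by the level of the network. The following notion has these features
in the setting of tree-decompositions.

\begin{definition}[Bouquet Cover]\label{def:bouquet}
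A \emph{bouquet cover} of a tree-decomposition $(T,B)$ of $G$ is a family
$(K_c,D_c)_{c\in C}$ with $K_c\subseteq V(G)$ and $D_c\subseteq V(T)$ such that
\begin{enumerate}[noitemsep]
\item[(B1)] the sets $D_c$ form a partition of $V(T)$; and
\item[(B2)] for each $c$, the trees $T_k$, $k\in K_c$, have a common node; and
\item[(B3)] for each $c$, the trees $T_k$, $k\in K_c$, cover $D_c$, and each of
them meets $D_c$.
\end{enumerate}
The trees in (B2) form a \emph{bouquet}, and the members of $K_c$ are its
\emph{distinguished vertices}. Its \emph{span} is
$V_c\coloneqq\{y\in V(G)\mid T_y\cap D_c\neq\emptyset\}$. The \emph{size} of the
cover is $\max_c|K_c|$. Its \emph{level} is the largest number of indices $c$
whose spans meet one and the same bag.
\end{definition}

It is easy to satisfy (B1)--(B3) by cutting $T$ from top to bottom into pieces
that are covered by the vertices of one bag. A tree $T_y$ may then leave its
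piece in arbitrarily many directions, so that the level is unbounded. In
Section~\ref{sec:normal}, we show that every bag is controlled by few of its
vertices. In Section~\ref{sec:bouquet}, we use this to obtain covers of bounded
size and bounded level.

\begin{summary}[Bouquet Covers]
Let $\tmu(G)\le\mu$, $\omega(G)\le\omega$ and $N=\binom{\omega+\mu}{\mu}$. Then
$G$ has a tree-decomposition of $\mu$-width at most $\mu$ that has a bouquet
cover of size at most $N$ and level at most $N^3$ (Lemmas~\ref{lem:normal}
and~\ref{lem:breadth}, Thm.~\ref{thm:bouquet}).
\end{summary}

The trees of a bouquet describe simpler graphs in the following sense. Suppose
that the distinguished vertex $k$ lies in a maximum clique. Then the
non-neighbors of $k$ that appear along $T_k$ split into $\omega$ sets of smaller
induced matching treewidth. On the other hand, every maximum clique contains a
non-neighbor of $k$. Removing these non-neighbors for all bouquets at once
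therefore lowers the clique number. The rest of the graph stays in one piece, so
the costs of successive rounds are added rather than multiplied. Coloring by
rounds that each lower the clique number is a classical technique, see e.g.\
\cite{KT}. The details are given in Section~\ref{sec:bound}.

\begin{summary}[Polynomial Bounds]
If $\tmu(G)\le\mu$ with $\mu\ge1$ and $\omega=\omega(G)$, then \dots
\begin{itemize}[noitemsep]
\item[\dots] $V(G)$ can be partitioned into at most
$\omega^2\binom{\omega+\mu}{\mu}^4$ sets of induced matching treewidth at most
$\mu-1$ (Thm.~\ref{thm:partition}).
\item[\dots] $\chi(G)\le(\omega+1)^{2\mu(\mu+2)}$ (Thm.~\ref{thm:main}).
\end{itemize}
For $\mu\geq 2$, no polynomial of degree less than $(\mu+2)/2$ suffices
(Prop.~\ref{prop:lower}). A polynomial bound also holds if only the quotients of
the prime modules have induced matching treewidth at most $\mu$
(Thm.~\ref{thm:modular}).
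\end{summary}

\section{Normal Trees and their Breadth}\label{sec:normal}

We start by removing the redundancy from a tree-decomposition. A \emph{normal
tree} for $G$ is a rooted tree $T$ with $V(T)=V(G)$ in which the ends of every
edge of $G$ are comparable. It defines a tree-decomposition $(T,B)$ by
\[
T_v\coloneqq\{v\}\cup\{t\mid x\preceq t\preceq v\text{ for some neighbor $x$ of
$v$ in $G$}\},\qquad B(t)\coloneqq\{v\mid t\in T_v\}.
\]
Two consequences of this definition are used throughout.
\begin{enumerate}[noitemsep]
\item[(N1)] We have $t\in B(t)$ and $t\preceq v$ for all $v\in B(t)$. Hence,
every bag is a non-empty chain.
\item[(N2)] If $t\in T_v$ and $t\preceq t'\preceq v$, then $t'\in T_v$.
\end{enumerate}

\begin{lemma}\label{lem:normal}
If $\tmu(G)\le\mu$, then $G$ has a normal tree of $\mu$-width at most $\mu$.
\end{lemma}
\begin{proof}
Let $(S,\beta)$ be a tree-decomposition of $\mu$-width at most $\mu$, rooted at
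a node with a non-empty bag. Let $\tp(v)$ be the highest node whose bag contains
$v$, and fix a linear order $<$ on $V(G)$. Put $v\prec u$ if $\tp(v)\prec\tp(u)$
in $S$, or if $\tp(v)=\tp(u)$ and $v<u$. The vertices above any given vertex
form a chain, and the largest vertex of the root bag is above all others. Hence,
this is the order of a rooted tree $T$ on $V(G)$. Adjacent vertices share a bag,
so their top nodes are comparable. Thus, $T$ is normal.

It suffices to show that $B(t)\subseteq\beta(\tp(t))$ for all $t$. Let
$v\in B(t)$ with $v\neq t$. Then $v$ has a neighbor $x$ with
$x\preceq t\prec v$. Let $p$ be a node of $S$ with $v,x\in\beta(p)$. In $S$, we
have $p\preceq\tp(x)\preceq\tp(t)\preceq\tp(v)$. Since $v$ lies in the bags of
$p$ and of $\tp(v)$, it lies in $\beta(\tp(t))$.
\end{proof}

A vertex set $X$ is \emph{irredundant} if every $y\in X$ has a \emph{private
node}, i.e., a node of $T_y$ that lies in no $T_z$ with $z\in X\setminus\{y\}$.
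The \emph{breadth} of a normal tree is the largest size of an irredundant subset
of a bag. To bound it, we use the standard device of turning private neighbors
into an induced matching.

\begin{lemma}\label{lem:breadth}
If $\omega(G)\le\omega$, then every normal tree for $G$ of $\mu$-width at most
$\mu$ has breadth at most $\binom{\omega+\mu}{\mu}$.
\end{lemma}
\begin{proof}
Let $X\subseteq B(u)$ be non-empty and irredundant. Let $y_0$ be its highest
member and put $X'\coloneqq X\setminus\{y_0\}$. For $y\in X'$, fix a private
node $t_y$.

We first note that $u\not\preceq t_y$. Otherwise,
$u\preceq t_y\preceq y\prec y_0$ and (N2) would imply $t_y\in T_{y_0}$. Since
$u\preceq z$ for all $z\in X$, it follows that
\begin{equation}\label{eq:notbelow}
z\not\preceq t_y\quad\text{for all }z\in X.
\end{equation}
In particular, $t_y\neq y$. Therefore, $y$ has a neighbor $x_y$ with
$x_y\preceq t_y$, and $x_y\notin X$ by \eqref{eq:notbelow}.

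Next, we show that
\begin{equation}\label{eq:private}
\text{no $z\in X\setminus\{y\}$ has a neighbor $x$ with $x\preceq t_y$.}
\end{equation}
Assume, for contradiction, that $z$ has such a neighbor $x$. As $T$ is normal,
$z$ and $x$ are comparable, and \eqref{eq:notbelow} forces $x\prec z$. Thus, $z$
and $t_y$ both lie on the path from $x$ to the root, and \eqref{eq:notbelow}
yields $t_y\prec z$. But then $t_y\in T_z$, although $t_y$ is private.

Let $y,z\in X'$ be distinct. By \eqref{eq:private}, $z$ is not adjacent to
$x_y$. Moreover, $x_z\preceq x_y$ is impossible, since $x_z$ would be a neighbor
of $z$ with $x_z\preceq t_y$. By symmetry, $x_y$ and $x_z$ are incomparable, and
therefore distinct and non-adjacent. Consequently, for every independent set
$I\subseteq X'$, the edges $yx_y$, $y\in I$, form an induced matching that
touches $B(u)$. This implies $|I|\le\mu$. By Thm.~\ref{thm:ES}, we obtain
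$|X|=|X'|+1\le\binom{\omega+\mu}{\mu}$.
\end{proof}

An inclusion-minimal subset of a bag whose trees cover a given set of nodes is
irredundant. Hence, we have

\begin{observation}\label{obs:cover}
In a normal tree of breadth at most $N$, let $X$ be a subset of a bag and
$D\subseteq\bigcup_{y\in X}T_y$. Then there is a set $X'\subseteq X$ with
$|X'|\le N$ and $D\subseteq\bigcup_{y\in X'}T_y$ such that every $T_y$,
$y\in X'$, meets $D$.
\end{observation}

\section{Bouquet Covers of Bounded Level}\label{sec:bouquet}

We now construct the covers. Every node is assigned to the highest vertex whose
tree contains it, and these vertices are then collected into groups that lie in
a common bag.

\begin{theorem}\label{thm:bouquet}
Every normal tree of breadth at most $N$ has a bouquet cover of size at most $N$
and level at most $N^3$.
\end{theorem}
\begin{proof}
For a node $t$, let $\lambda(t)$ be the highest vertex of $B(t)$. By (N1) and
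(N2),
\begin{equation}\label{eq:lambda}
t\in T_y\quad\text{implies}\quad y\preceq\lambda(t)\ \text{ and }\
\lambda(t)\in B(y).
\end{equation}
Put $L\coloneqq\{\lambda(t)\mid t\in V(T)\}$. For each $r\in L$, fix a node
$s(r)$ with $\lambda(s(r))=r$. Note that $s(r)\in T_r$ and that $s$ is
injective.

Go through $L$ in an order in which higher vertices come first. Call $r$ a
\emph{center} if $T_r$ contains no node $s(c)$ of a previously chosen center
$c$. Let $C$ be the set of centers. If $r\in C$, put $\gamma(r)\coloneqq r$.
For every other $r\in L$, let $\gamma(r)$ be a center $c$ with $s(c)\in T_r$.
In both cases,
\begin{equation}\label{eq:gamma}
s(\gamma(r))\in T_r .
\end{equation}
For $c\in C$, put $D_c\coloneqq\{t\mid\gamma(\lambda(t))=c\}$. Since
$s(c)\in D_c$, these sets are non-empty and (B1) holds. By \eqref{eq:gamma}, the
set $\gamma^{-1}(c)$ is contained in the bag $B(s(c))$. Its trees cover $D_c$,
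since $t\in T_{\lambda(t)}$ for all $t$. Obs.~\ref{obs:cover} provides a subset
$K_c\subseteq\gamma^{-1}(c)$ with $|K_c|\le N$ that satisfies (B2) and (B3).

It remains to bound the level. Put $S\coloneqq\{s(c)\mid c\in C\}$. We proceed
in four steps.

\smallskip\noindent
\emph{(i) If $c,c'\in C$ are distinct, then $s(c)\notin T_{c'}$.} Otherwise,
\eqref{eq:lambda} gives $c'\prec\lambda(s(c))=c$. Thus, $c$ was chosen before
$c'$ was considered, and $c'$ would not have become a center.

\smallskip\noindent
\emph{(ii) Every tree $T_y$ contains at most $N$ nodes of $S$.} If
$s(c)\in T_y$, then $c\in B(y)$ by \eqref{eq:lambda}. By (i), these centers form
an irredundant subset of $B(y)$, with private nodes $s(c)$. Hence, there are at
most $N$ of them.

\smallskip\noindent
\emph{(iii) Every tree $T_y$ meets at most $N^2$ of the sets $D_c$.} For a node
$u$, put $U(u)\coloneqq\bigcup_{z\in B(u)}T_z$. By Obs.~\ref{obs:cover}, $U(u)$
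is the union of at most $N$ trees $T_z$. By (ii), it contains at most $N^2$
nodes of $S$. Now let $t\in T_y\cap D_c$ and $r\coloneqq\lambda(t)$. Then
$r\in B(y)$ by \eqref{eq:lambda} and $s(c)\in T_r$ by \eqref{eq:gamma}. Thus,
$s(c)\in U(y)$, which leaves at most $N^2$ possibilities for $c$.

\smallskip\noindent
\emph{(iv) Every bag meets at most $N^3$ spans.} The bag $B(u)$ meets $V_c$ if
and only if $U(u)$ meets $D_c$. Since $U(u)$ is the union of at most $N$ trees
$T_z$, the statement follows from (iii).
\end{proof}

Bounded level allows us to treat many bouquets simultaneously.

\begin{lemma}\label{lem:separate}
For every bouquet cover of level at most $\ell$, there is a map
$\varphi\colon C\to\{1,\dots,\ell\}$ such that, for distinct $c,c'$ with
$\varphi(c)=\varphi(c')$, the spans $V_c$ and $V_{c'}$ are disjoint and no edge
of $G$ joins them.
\end{lemma}
\begin{proof}
Put $A_c\coloneqq\bigcup_{y\in V_c}T_y$. By (B3), we have $K_c\subseteq V_c$,
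and every $T_y$ with $y\in V_c$ meets some $T_k$ with $k\in K_c$. Together with
(B2), this shows that $A_c$ is a subtree. A node $u$ lies in $A_c$ precisely if
$B(u)$ meets $V_c$. Hence, every node lies in at most $\ell$ of these subtrees.

Root $T$ and order the subtrees by non-decreasing distance of their highest
nodes from the root. Every earlier subtree that meets $A_c$ contains the highest
node of $A_c$. Thus, there are at most $\ell-1$ such subtrees, and we can choose
$\varphi$ greedily so that subtrees with the same value are disjoint. If
$y\in V_c$ and $y'\in V_{c'}$ are equal or adjacent, then $T_y$ meets $T_{y'}$,
and so $A_c$ meets $A_{c'}$.
\end{proof}

\section{Distinguished Vertices, Maximum Cliques and Polynomial Bounds}
\label{sec:bound}

We next show in which sense the tree of a distinguished vertex describes a
simpler graph. The way in which the following proof splits a set according to a
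maximum clique is due to Wagon \cite{Wa}.

\begin{lemma}\label{lem:simpler}
Let $(T,B)$ be a tree-decomposition of $G$ of $\mu$-width at most $\mu$, where
$\mu\ge1$. Let $k$ be a vertex that lies in a clique of size
$\omega=\omega(G)$, and put
\[
R(k)\coloneqq\{y\in V(G)\mid T_y\cap T_k\neq\emptyset\text{ and $y$ is not
adjacent to $k$}\}.
\]
Then $R(k)$ is the union of sets $R_1(k),\dots,R_\omega(k)$, each of which is
empty or induces a graph of induced matching treewidth at most $\mu-1$.
\end{lemma}
\begin{proof}
Let $\{k,k_2,\dots,k_\omega\}$ be an $\omega$-clique. Note that $k\in R(k)$,
while $k_2,\dots,k_\omega\notin R(k)$. Let $R_1(k)$ consist of the vertices of
$R(k)$ that are adjacent to all of $k_2,\dots,k_\omega$. This set is
independent, since two adjacent members would form an $(\omega+1)$-clique with
$k_2,\dots,k_\omega$.

For $j\ge2$, let $R_j(k)$ consist of the vertices of $R(k)$ that are not
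adjacent to $k_j$, and write $R\coloneqq R_j(k)$. Every vertex of $R$ is
distinct from and non-adjacent to both $k$ and $k_j$. Consider the tree $T_k$
with the bags $B(t)\cap R$. For $y\in R$, the set $T_y\cap T_k$ is a non-empty
subtree. If $y,y'\in R$ are adjacent, then $T_y$, $T_{y'}$ and $T_k$ intersect
pairwise and thus have a common node. Hence, we obtain a tree-decomposition of
$G[R]$.

Let $M$ be an induced matching of $G[R]$ that touches $B(t)\cap R$ for some
$t\in T_k$. Since $k\in B(t)$, the set $M\cup\{kk_j\}$ is an induced matching of
$G$ that touches $B(t)$. Therefore, $|M|\le\mu-1$.
\end{proof}

\begin{proposition}\label{prop:hit}
Let $\tmu(G)\le\mu$ with $\mu\ge1$, and put $\omega=\omega(G)$ and
$N=\binom{\omega+\mu}{\mu}$. Then there is a set $Z\subseteq V(G)$ that meets
every $\omega$-clique and can be partitioned into at most $\omega N^4$ sets of
induced matching treewidth at most $\mu-1$.
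\end{proposition}
\begin{proof}
Deleting the vertices that lie in no $\omega$-clique does not change the set of
$\omega$-cliques. By Obs.~\ref{obs:basic}, we may therefore assume that every
vertex lies in an $\omega$-clique. By Lemmas~\ref{lem:normal}
and~\ref{lem:breadth} and Thm.~\ref{thm:bouquet}, $G$ has a normal tree of
$\mu$-width at most $\mu$ with a bouquet cover $(K_c,D_c)_{c\in C}$ of size at
most $N$ and level at most $N^3$. Put
\[
Z\coloneqq\bigcup_{c\in C}\ \bigcup_{k\in K_c}\bigl(V_c\cap R(k)\bigr).
\]

Let $Q$ be an $\omega$-clique and let $t$ be a node with $Q\subseteq B(t)$. By
(B1) and (B3), there are $c\in C$ and $k\in K_c$ with $t\in D_c\cap T_k$. Since
$Q$ is a maximum clique, some $y\in Q$ is not adjacent to $k$, where $y=k$ is
possible. As $t\in T_y$, we have $y\in V_c\cap R(k)$. Hence, $Z$ meets $Q$.

Let $\varphi$ be the map of Lemma~\ref{lem:separate}, and number the vertices of
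each $K_c$ as $k(c,1),k(c,2),\dots$. For $1\le p\le N^3$, $1\le a\le N$ and
$1\le j\le\omega$, put
\[
Z_{p,a,j}\coloneqq\bigcup_{c\,:\ \varphi(c)=p,\ |K_c|\ge a}
\bigl(V_c\cap R_j(k(c,a))\bigr).
\]
By Lemma~\ref{lem:simpler}, these $\omega N^4$ sets cover $Z$. By
Lemma~\ref{lem:separate}, the sets in the union that defines $Z_{p,a,j}$ are
pairwise disjoint and not joined by edges. Lemma~\ref{lem:simpler} and
Obs.~\ref{obs:basic} thus imply that each non-empty $Z_{p,a,j}$ has induced
matching treewidth at most $\mu-1$. This remains true if we keep each vertex in
only one of the sets.
\end{proof}

\begin{theorem}\label{thm:partition}
If $\tmu(G)\le\mu$ with $\mu\ge1$ and $\omega(G)\le\omega$, then $V(G)$ can be
partitioned into at most $\omega^2\binom{\omega+\mu}{\mu}^4$ sets of induced
matching treewidth at most $\mu-1$.
\end{theorem}
\begin{proof}
Apply Prop.~\ref{prop:hit}, delete $Z$ and repeat. Each round lowers the clique
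number and contributes at most $\omega\binom{\omega+\mu}{\mu}^4$ sets. After at
most $\omega$ rounds, no vertex is left.
\end{proof}

We can now answer the question raised in the introduction.

\begin{theorem}\label{thm:main}
Every graph $G$ with $\tmu(G)\le\mu$ and $\omega(G)\le\omega$ satisfies
\[
\chi(G)\ \le\ \omega^{2\mu}\prod_{j=1}^{\mu}\binom{\omega+j}{j}^{4}\ \le\
(\omega+1)^{2\mu(\mu+2)}.
\]
In particular, every class of bounded induced matching treewidth is polynomially
$\chi$-bounded.
\end{theorem}
\begin{proof}
The first inequality follows by induction on $\mu$. For $\mu=0$, the graph has
no edges. For $\mu\ge1$, we color the sets provided by Thm.~\ref{thm:partition}
with disjoint palettes. For the second inequality, note that
$\binom{\omega+j}{j}=\prod_{i=1}^{j}\frac{\omega+i}{i}\le(\omega+1)^j$ and that
$2\mu+\sum_{j=1}^{\mu}4j=2\mu(\mu+2)$.
\end{proof}

The degree must depend on $\mu$, as the usual Ramsey graphs show.

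\begin{proposition}\label{prop:lower}
For $\mu\ge2$, every $\chi$-bounding polynomial for the graphs with
$\tmu(G)\le\mu$ has degree at least $(\mu+2)/2$.
\end{proposition}
\begin{proof}
By \cite{Sp}, for fixed $\mu\geq2$ and all large $q$, there is a graph $G$ on
$\Omega\bigl((q/\log q)^{(\mu+2)/2}\bigr)$ vertices with no $q$-clique and no
independent set of size $\mu+1$. It has no induced matching of size $\mu+1$, so
$\tmu(G)\le\mu$. On the other hand, $\chi(G)\ge|V(G)|/\mu$.
\end{proof}

\section{General Graphs and Prime Modules}\label{sec:modular}

Induced matching treewidth is unbounded already on cographs. To see this, let
$G$ be the join of two copies $H$ and $H'$ of a matching with $n$ edges, and
consider any tree-decomposition of $G$. If the trees of the vertices of $H$
intersect pairwise, then $V(H)$ lies in a bag. Otherwise, two of them are
disjoint, and the path between them is contained in the tree of every vertex of
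$H'$. Then $V(H')$ lies in a bag. In both cases, the $\mu$-width is at least
$n$.

Following \cite{HS}, we therefore keep the series and parallel vertices of the
modular decomposition tree and resolve only its prime vertices. In our case,
each of them is replaced by a tree-decomposition of its quotient.

\begin{definition}
We denote by $\mmu(G)$ the largest induced matching treewidth of the quotient of
a prime module of $G$, and put $\mmu(G)=0$ if $G$ is a cograph.
\end{definition}

Quotients are induced subgraphs, so $\mmu(G)\le\tmu(G)$. By the example above,
bounding $\mmu$ is strictly less restrictive than bounding $\tmu$. The next
result shows that the new condition covers the graphs studied in \cite{HS}.

\begin{proposition}
If $G$ can be explained by a labeled level-1 network in the sense of \cite{HS},
then $\mmu(G)\le2$.
\end{proposition}
\begin{proof}
By \cite{HS}, the quotient $H$ of every prime module of $G$ is a polar-cat. In
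particular, $H$ is a pseudo-cograph with shared vertex $v$ whose two cographs
$H_1$ and $H_2$ have caterpillars as cotrees. Every induced subgraph of $H_i$
thus has an isolated or a universal vertex, so $H_i$ has no induced matching of
size two.

If $H-v$ is the disjoint union of $H_1-v$ and $H_2-v$, then every edge of $H$
lies in $H_1$ or in $H_2$. If it is their join, then every disconnected induced
subgraph of $H-v$ lies in $H_1$ or in $H_2$, so $H-v$ has no induced matching of
size two. In both cases, the induced matchings of $H$ have at most two edges.
\end{proof}

A graph $H$ is \emph{indecomposable} if it has no module $M$ with
$1<|M|<|V(H)|$. We use the following result of Bourneuf and Thomass\'e, which
sharpens a theorem of Chudnovsky et al.\ \cite{CPST}.

\begin{theorem}[\cite{BT}]\label{thm:BT}
Let $\mathcal C$ be a hereditary class and $e$ a positive integer such that
$\chi(H)\le\omega(H)^e$ for all $H\in\mathcal C$. If every indecomposable
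induced subgraph of $G$ belongs to $\mathcal C$, then
$\chi(G)\le\omega(G)^{2e+3}$.
\end{theorem}

\begin{theorem}\label{thm:modular}
If $\mmu(G)\le\mu$ with $\mu\ge1$, then $\chi(G)\le\omega(G)^{8\mu(\mu+2)+3}$.
\end{theorem}
\begin{proof}
Let $\mathcal C$ be the class of graphs of induced matching treewidth at most
$\mu$. Since $\omega+1\le\omega^2$ for $\omega\ge2$, Thm.~\ref{thm:main} shows
that $\mathcal C$ satisfies the hypothesis of Thm.~\ref{thm:BT} with
$e=4\mu(\mu+2)$.

Let $H$ be an indecomposable induced subgraph of $G$ with at least two vertices,
and let $M$ be the smallest strong module of $G$ that contains $V(H)$. Each
child of $M$ that meets $V(H)$ does so in a module of $H$ other than $V(H)$, and
hence in a single vertex. Thus, $H$ is isomorphic to an induced subgraph of the
quotient of $M$. This quotient is complete, edgeless, or the quotient of a prime
module, and so it belongs to $\mathcal C$. Therefore, $H\in\mathcal C$, and
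Thm.~\ref{thm:BT} applies.
\end{proof}

\section{Algorithms}\label{sec:algo}

Apart from the computation of maximum cliques, all steps in the proof of
Thm.~\ref{thm:main} are efficient. They are collected in Alg.~\ref{alg:color},
in which colors are words.

\begin{algorithm}[ht]
\small
\caption{\texttt{Coloring along Bouquet Covers}}\label{alg:color}
\begin{algorithmic}[1]
\Require A graph $G$ and a tree-decomposition of $G$
\Ensure A proper coloring of $G$
\If{$G$ has no edges} color every vertex with the empty word and \Return
\EndIf
\While{some vertex is uncolored}
\State $i\gets$ clique number of the graph induced by the uncolored vertices
\State $H\gets$ subgraph induced by the union of all uncolored $i$-cliques
\State Compute a normal tree for $H$, its bouquet cover and the map $\varphi$
\For{all $c\in C$, $1\le a\le|K_c|$ and $1\le j\le i$}
\State $R\gets$ set of uncolored vertices in $V_c\cap R_j(k(c,a))$
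\State Color $G[R]$ recursively, using the decomposition from
Lemma~\ref{lem:simpler}
\State Prefix the colors of the vertices in $R$ with $(i,\varphi(c),a,j)$
\EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}
Given a tree-decomposition of $G$ of $\mu$-width at most $\mu$ and an oracle
that finds a maximum clique in any induced subgraph of $G$,
Alg.~\ref{alg:color} colors $G$ properly with at most
$(\omega(G)+1)^{2\mu(\mu+2)}$ colors in polynomial time. The degree of the
running time does not depend on $\mu$.
\end{theorem}
\begin{proof}
Each pass of the while-loop colors the set $Z$ of Prop.~\ref{prop:hit}.
Correctness and the number of colors therefore follow as in
Thm.~\ref{thm:partition} and Thm.~\ref{thm:main}.

Let $n=|V(G)|$. One oracle call for the closed neighborhood of each uncolored
vertex determines $H$ and the cliques used in Lemma~\ref{lem:simpler}. The
constructions in Lemma~\ref{lem:normal}, Thm.~\ref{thm:bouquet} and
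Lemma~\ref{lem:separate} consist of greedy choices and take polynomial time. A
call has at most $n$ passes. The $\mu$-width drops in every recursive call, so
the recursion depth is at most $n$. Finally, the non-empty calls at a given
depth have pairwise disjoint vertex sets, so there are at most $n$ of them.
\end{proof}

\section{Outlook and Summary}

We showed that graphs of bounded induced matching treewidth are polynomially
$\chi$-bounded, and that the same holds if the bound is imposed only on the
quotients of prime modules. The main tool is a cover of a tree-decomposition by
bouquets of bounded size and level.

We have not determined the optimal degree. It lies between $(\mu+2)/2$ and
$2\mu(\mu+2)$ for $\mu\ge2$. The quadratic term arises because the Ramsey bound
of Lemma~\ref{lem:breadth} is paid in each of the $\mu$ reduction steps. Is the
optimal degree linear in $\mu$, as it is in Wagon's theorem? It is also natural
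to ask whether the clique oracle in Section~\ref{sec:algo} can be avoided.

Finally, sim-width \cite{KKST} restricts only those induced matchings that cross
a cut of the decomposition, and it is bounded on all classes of bounded induced
matching treewidth \cite{BKR}. Our proof does not extend to this setting. In
Lemma~\ref{lem:simpler}, one edge $kk_j$ touches all bags along $T_k$, whereas
it need not cross the corresponding cuts. We leave open whether classes of
bounded sim-width, or of bounded mim-width, are polynomially $\chi$-bounded.

\end{document}
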